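\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sem}{\setminus}
\newcommand{\subs}{\subseteq}
\newcommand{\empt}{\emptyset}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\FF}{{\cal F}}
\newcommand{\BB}{{\cal B}}
\newcommand{\LL}{{\cal L}}
\newcommand{\opt}{{\sf opt}}
\newcommand{\sfec}{{\sc Set Family Edge Cover}}

\title{Beating ratio 2 for unit-cost covers of \\ spanning semi-uncrossable set families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set family $\FF$ is {\bf semi-uncrossable} if any two members $A,B$ either have both
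differences in $\FF$, or have in $\FF$ their intersection and one of
$A \cup B,A \sem B,B \sem A$.
Nutov showed that the primal-dual algorithm of Williamson, Goemans, Mihail, and Vazirani
finds an edge cover of such a family of cost at most twice the optimum.
As far as we know, ratios below $2$ were obtained only for particular families, such as
those of {\sc Steiner Forest} or of connectivity augmentation.
We give a deterministic $(2-10^{-6})$-approximation for every semi-uncrossable family,
provided that the costs are unit and every node lies in an inclusion minimal member of $\FF$.
In this setting the ratio of the primal-dual algorithm and the integrality gap of the
cut relaxation are both still $2$.
For example, we beat ratio $2$ for the unit-cost combination of $k$-{\sc Constrained Forest}
with any semi-uncrossable problem.
Our main tool needs neither of the two assumptions: if the optimum costs at most a
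$3/5-\ga$ fraction of the whole graph, then we find a cover that costs at most a $1-\ga/150$
fraction. Whether ratio $2$ can be beaten on all instances remains open.
\end{abstract}

\section{Introduction} \label{s:intro}

Let $G=(V,E)$ be a graph and let $n=|V|$. An edge {\bf covers} a set $S \subs V$ if
exactly one of its ends is in $S$. We write $\de_J(S)$ for the set of edges of $J$ that
cover $S$. An edge set $J$ is a {\bf cover} of a set family $\FF$ if
$\de_J(S) \neq \empt$ for every $S \in \FF$. We study the following problem.

\begin{center}
\fbox{\begin{minipage}{0.96\textwidth} \noindent
\underline{\sfec} \\
{\em Input:} \ \ A graph $G=(V,E)$, costs $c_e \geq 0$, and a family $\FF$ on $V$ that $E$ covers. \\
{\em Output:} A cheapest cover $J \subs E$ of $\FF$.
\end{minipage}} \end{center}

The optimal cost is denoted by $\opt$. A {\bf core} of $\FF$ is an inclusion minimal member.
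The {\bf residual family} $\FF^I$ consists of the members of $\FF$ that are not covered by
an edge set $I$. As in \cite{WGMV,N}, we access $\FF$ only through a polynomial time
oracle that lists the cores of $\FF^I$ for a given $I$. In particular, we can test
whether $I$ is a cover.

\begin{definition}
A family $\FF$ is {\bf semi-uncrossable} \cite{N} if all $A,B \in \FF$ obey the following two rules.
\begin{enumerate}[(U1)]
\item If $A \cap B \notin \FF$ then $A \sem B \in \FF$ and $B \sem A \in \FF$.
\item At least one of $A \cup B,A \sem B,B \sem A$ is in $\FF$.
\end{enumerate}
It is {\bf spanning} if every node belongs to a core.
\end{definition}

Every {\bf uncrossable} family, in which $A \cap B,A \cup B \in \FF$ or
$A \sem B,B \sem A \in \FF$ for all members $A,B$, is semi-uncrossable.
The primal-dual method gives ratio $2$ for {\sc Steiner Forest} \cite{AKR}, for proper
families \cite{GW}, and for uncrossable families \cite{WGMV}.
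The main theorem of Nutov \cite{N} is that it gives ratio $2$ for all semi-uncrossable
families. We improve this ratio for unit costs and spanning families.

\begin{theorem} \label{t:main}
{\sfec} with unit costs and a spanning semi-uncrossable family admits a deterministic
polynomial time algorithm with approximation ratio $2-10^{-6}$.
\end{theorem}

We have not tried to optimize the constant. To the best of our knowledge, no constant
ratio below $2$ was known in this setting even for uncrossable families.
The next two examples show that the known tools stop at $2$ here.

\medskip \noindent
{\bf Example 1.} {\em The primal-dual algorithm has ratio $2-2/n$.} \\
Let $G$ be a complete graph with $n$ even and unit costs, and let $\FF$ consist of the odd
sets. All edges become tight together, so the algorithm may return a spanning star.
A perfect matching is a cover with $n/2$ edges.

\medskip \noindent
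{\bf Example 2.} {\em The cut relaxation has integrality gap $2-2/n$.} \\
Let $G$ be a cycle with unit costs, and let $\FF$ consist of all nonempty proper subsets of
$V$. Then $\opt=n-1$, while the value $1/2$ on every edge is a fractional cover.

\medskip

For a spanning family with $n$ cores and unit costs, the trivial lower bound is $n/2$, and a
spanning forest of $G$ is a cover. So the task is to save a constant fraction of the edges
of a spanning forest when the optimum saves about half of them.
Our second result finds such savings for arbitrary costs and for families that need not be
spanning, when they are measured against the whole graph.

\begin{theorem} \label{t:save}
{\sfec} with a semi-uncrossable family admits a deterministic polynomial time algorithm
with the following guarantee. If $\opt \leq (3/5-\ga) \cdot c(E)$ for some $\ga>0$, then the
returned cover costs at most $(1-\ga/150) \cdot c(E)$.
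\end{theorem}

The two proofs rest on the following observations.
\begin{itemize}
\item
Say that two edges are in conflict if deleting both destroys feasibility. We show that a
conflict graph without cycles of length $3$ and $5$ has an independent set with a constant
fraction of its weight, and that such a set can be found in polynomial time.
This is the technical part of the paper.
\item
In the setting of Theorem~\ref{t:main}, either many pairs of nodes can be split off $G$ at
once, or $G$ consists mostly of long ladders. In the ladders we locate cuts, about half of
which the optimum avoids, and apply Theorem~\ref{t:save}.
\end{itemize}

Ratios below $2$ are known for several particular families, with arbitrary costs.
Monotone families admit ratio $3/2$ \cite{CDW}, and connectivity augmentation admits ratio
$1.5+\eps$ \cite{TZ}. For {\sc Steiner Forest}, ratio $2$ was first beaten by Ahmadi,
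Gholami, Hajiaghayi, Jabbarzade, and Mahdavi \cite{AGHJM}, and Gupta and Traub \cite{GT}
obtained $1.994$. An earlier result close to our setting is that of Maduel and Nutov
\cite{MN}, who beat ratio $2$ for covering a laminar family by a minimum number of
leaf-to-leaf links. Another line of work widens the class of families and accepts a ratio
above $2$; see \cite{BCGI,N-tight,NK}.

We borrow several ideas. Our free pairs play the role of the autarkic pairs of
\cite{AGHJM,GT}. Removing short odd cycles by local ratio steps is due to Bar-Yehuda and
Even \cite{BE}. Breadth-first layering is a standard way to color graphs that are defined
by crossings; see Gy\'{a}rf\'{a}s \cite{Gy} and Davies, Krawczyk, McCarty, and Walczak
\cite{DKMW}. Increasing the number of leaves of a tree by edge swaps goes back to Lu and
Ravi \cite{LR}.

Section~\ref{s:app} gives applications. We prove Theorem~\ref{t:save} in
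Section~\ref{s:save}, and use it to prove Theorem~\ref{t:main} in Section~\ref{s:main}.

\section{Applications} \label{s:app}

Following \cite{N}, the {\bf combination} of two problems on the same graph and costs asks
to cover the union of their families. Consider the following problem.

\begin{center}
\fbox{\begin{minipage}{0.96\textwidth} \noindent
\underline{$k$-{\sc Constrained Forest}} \\
Choose a cheapest edge set under which no component of $V$ has fewer than $k$ nodes. \\
{\em Set family:} $\{S:1 \leq |S|<k\}$.
\end{minipage}} \end{center}

This family is monotone, that is, closed under taking nonempty subsets.
By \cite[Theorem~2]{N}, its union with a semi-uncrossable family $\BB$ is semi-uncrossable,
though in general not uncrossable. For $k \geq 2$ the union contains all singletons, so it
is spanning. Its residual cores are the minimal sets among the residual cores of the two
families. Theorem~\ref{t:main} therefore gives the following.

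\begin{corollary}
For $k \geq 2$ and unit costs, the combination of $k$-{\sc Constrained Forest} with any
semi-uncrossable problem admits approximation ratio $2-10^{-6}$.
\end{corollary}

This covers all the combinations with $k$-{\sc Constrained Forest} listed in \cite{N}.
Among the partners are {\sc Steiner Forest}, {\sc $T$-Join},
{\sc Generalized Point-to-Point Connection}, $(T,k)$-{\sc Constrained Forest}, and
{\sc Steiner Network Augmentation}. Theorem~\ref{t:main} also applies to each of these
problems alone, when the costs are unit and every singleton must be covered.

For general costs we get a ratio below $2$ whenever the optimum uses about half of the
graph or more.

\begin{corollary}
On semi-uncrossable instances with $c(E) \leq 2.001 \cdot \opt$, {\sfec} admits
approximation ratio $1.9998$.
\end{corollary}
\begin{proof}
Run the algorithm of Theorem~\ref{t:save}. If $\opt \geq 0.51 \cdot c(E)$ then every cover
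costs at most $1.97 \cdot \opt$. Otherwise the theorem applies with $\ga=0.09$, and the
cost is at most $0.9994 \cdot 2.001 \cdot \opt \leq 1.9998 \cdot \opt$.
\end{proof}

\section{Proof of Theorem~\ref{t:save}} \label{s:save}

We will use the following known facts. A {\bf fractional cover} is a vector $x \geq 0$
with $x(\de_E(S)) \geq 1$ for all $S \in \FF$. A family is {\bf laminar} if any two of its
members are disjoint or nested.

\begin{lemma}[Nutov \cite{N}, Section 3] \label{l:known}
Let $\FF$ be semi-uncrossable.
\begin{enumerate}[(i)]
\item Every residual family of $\FF$ is semi-uncrossable.
\item Every member of $\FF$ contains a given core or is disjoint from it.
\item The primal-dual algorithm runs in polynomial time, and returns a cover that costs at
most twice as much as any fractional cover.
\item For every inclusion minimal cover $I$ there is a laminar family
$\{S_e:e \in I\} \subs \FF$ with $\de_I(S_e)=\{e\}$ for all $e \in I$.
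\end{enumerate}
\end{lemma}

Call an edge $e$ {\bf forced} if $E \sem \{e\}$ is not a cover. Two non-forced edges $e,f$
are in {\bf conflict}, written $e \sim f$, if $E \sem \{e,f\}$ is not a cover.
Equivalently, some $S \in \FF$ has $\de_E(S)=\{e,f\}$; we call such an $S$ a
{\bf witness} of the conflict. The {\bf conflict graph} has the non-forced edges as
vertices and the conflicts as edges. It can be computed with the oracle.
Every cover contains all forced edges and at least one edge of every conflict.

The algorithm has three phases.

{\bf Phase~1} gives each non-forced edge the weight $w_e=c_e$. While the conflict graph has
a cycle of length $3$ or $5$ with all weights positive, it subtracts the least weight on
this cycle from all vertices of the cycle. Let $U$ be the set of edges whose weight remains
positive, and let $H$ be the subgraph of the conflict graph induced by $U$.

{\bf Phase~2} computes an independent set $R$ of $H$ with $c(R) \geq c(U)/82$, using
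Lemma~\ref{l:indep} below.

{\bf Phase~3} covers $\FF^{E \sem R}$ by edges of $R$ with the primal-dual algorithm, and
returns these edges together with $E \sem R$.

A cover contains at least a $3/5$ fraction of the vertices of each cycle used in Phase~1.
Hence $\opt \geq \frac{3}{5}(c(E)-w(U))$, and so
$$
c(U) \geq w(U) \geq \tfrac{5}{3}\,\ga \cdot c(E) \ .
$$
The set $R$ has no forced edge and no conflict, so every member of $\FF^{E \sem R}$ is
covered by at least three edges of $R$. Thus the value $1/3$ on $R$ is a fractional cover of
this family. By Lemma~\ref{l:known}(iii), Phase~3 keeps edges of $R$ of cost at most
$\frac{2}{3}c(R)$. The cost that we save is at least
$$
\frac{c(R)}{3} \geq \frac{c(U)}{246} \geq \frac{\ga}{150} \cdot c(E) \ .
$$
It remains to implement Phase~2.

\begin{lemma} \label{l:indep}
An independent set $R$ of $H$ with $c(R) \geq c(U)/82$ can be found in polynomial time.
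\end{lemma}

For the rest of this section we replace $\FF$ by $\FF^{E \sem U}$ and write $\de$ for
$\de_U$. Every conflict of $H$ still has a witness in $\FF$, and we have the following
properties.
\begin{itemize}
\item $\FF$ is semi-uncrossable, and $|\de(S)| \geq 2$ for every $S \in \FF$.
\item $H$ has no cycle of length $3$ or $5$.
\end{itemize}
An edge of $U$ is {\bf inside} a set $S$ if both its ends are in $S$, and {\bf outside}
$S$ if none is. We first describe how two witnesses can meet.

\begin{lemma} \label{l:cross}
Let $A,B \in \FF$ have $\de(A)=\{u,v\}$ and $\de(B)=\{e,f\}$, where $e$ is inside $A$ and
$f$ is outside $A$. Then one of the following holds.
\begin{enumerate}[(a)]
\item Both $u,v$ are inside $B$. Moreover, $B \sem A \in \FF$ and $\de(B \sem A)=\{u,v,f\}$.
\item Either $u \sim e$ and $v \sim f$, or $v \sim e$ and $u \sim f$.
\end{enumerate}
\end{lemma}
\begin{proof}
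If both $u,v$ are outside $B$, then $\de(A \cap B)=\{e\}$ and $\de(B \sem A)=\{f\}$.
So neither set is in $\FF$, contradicting (U1).

If both are inside $B$, then $\de(A \sem B)=\{e\}$ and $\de(A \cup B)=\{f\}$.
By (U2) we get $B \sem A \in \FF$, and (a) holds.

Otherwise we may assume that $u$ is inside $B$ and $v$ is outside $B$. Then
$$
\de(A \cap B)=\{u,e\}, \quad \de(A \cup B)=\{v,f\}, \quad
\de(A \sem B)=\{v,e\}, \quad \de(B \sem A)=\{u,f\} \ .
$$
If $A \cap B$ and one of the differences were in $\FF$, then $H$ would contain the triangle
$u,v,e$ or the triangle $u,e,f$. So $\FF$ contains $A \cap B$ and $A \cup B$, or it contains
both differences. This gives (b).
\end{proof}

\begin{lemma} \label{l:chain}
Let $b_1,\ldots,b_t$ be distinct neighbors of $a$ in $H$, and let $x$ be an end of the edge
$a$. Suppose that $S_i$ is inclusion minimal among the witnesses of $a \sim b_i$ that contain
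$x$. Then after renumbering, $S_1 \subset \cdots \subset S_t$, and $b_i$ is inside $S_j$ for
$i<j$ and outside $S_j$ for $i>j$.
\end{lemma}
\begin{proof}
Fix $i \neq j$. If $b_i$ is outside $S_j$ and $b_j$ is outside $S_i$, then
$\de(S_i \cap S_j)=\{a\}$ and $\de(S_i \sem S_j)=\{b_i\}$, contradicting (U1).
If $b_i$ is inside $S_j$ and $b_j$ is inside $S_i$, then each of
$S_i \cup S_j,S_i \sem S_j,S_j \sem S_i$ is covered by a single edge, contradicting (U2).

So we may assume that $b_i$ is inside $S_j$ and $b_j$ is outside $S_i$. Then
$\de(S_i \sem S_j)=\empt$, hence $S_i \cap S_j \in \FF$ by (U1). This set contains $x$ and is
a witness of $a \sim b_i$, so $S_i \subset S_j$ by the minimality of $S_i$.
\end{proof}

Choose a root in every component of $H$. A {\bf layer} is the set of vertices of one
component that are at a given distance from its root. A {\bf spider with $t$ legs} consists
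of a vertex $a$, neighbors $b_1,\ldots,b_t$ of $a$, and vertices $d_1,\ldots,d_t$ such that
$b_i \sim d_j$ if and only if $i=j$. The next lemma is the key step.

\begin{lemma} \label{l:spider}
No layer contains a spider with $41$ legs.
\end{lemma}
\begin{proof}
Suppose that the layer at distance $h$ from a root contains such a spider.
As $H$ has no triangle, $h \geq 2$, and no $d_i$ is one of the $b_j$.
Also $d_i \neq a$ for all $i$. Every witness of $a \sim b_i$ contains one of the two ends of
$a$, so we can keep $21$ legs that have witnesses containing the same end. Let
$S_1 \subset \cdots \subset S_{21}$ be as in Lemma~\ref{l:chain}, and put $S_0=\empt$ and
$S_{22}=V$.

Call $b_2,b_4,\ldots,b_{20}$ the {\bf walls}. For odd $i$, call
$Y_i=S_{i+1} \sem S_{i-1}$ a {\bf region}. The $11$ regions partition $V$.
Every edge of $U$ other than $a$ and the walls is inside exactly one region, and $b_i$ is
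inside $Y_i$ for odd $i$.

For odd $i$, let $p_i$ be a neighbor of $d_i$ at distance $h-1$ from the root. Let $\Phi$
consist of the vertices $b_i,d_i,p_i$ for odd $i$, and of all vertices at distance at most
$h-2$ from the root. Then $H[\Phi]$ is connected, and $\Phi$ contains neither $a$ nor a wall.
No $p_i$ is adjacent to any $b_j$: this would give the triangle $b_i,d_i,p_i$ if $j=i$, and
the $5$-cycle $a,b_i,d_i,p_i,b_j$ if $j \neq i$. Consequently:
\begin{equation} \label{e:far}
\mbox{\em No wall has a neighbor in $\Phi$. For odd $i$, the only neighbor of $b_i$ in
$\Phi$ is $d_i$.}
\end{equation}
Call a conflict $u \sim v$ a {\bf jump} if $u,v \in \Phi$ are inside different regions.
We will use the following observation. If a set $X$ contains no end of an edge of $\de(S)$,
then $\de(X \cap S)$ consists of the edges of $\de(X)$ inside $S$, and $\de(X \sem S)$
consists of those outside $S$.

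\medskip \noindent
{\bf Claim 1.} {\em If $A$ is a witness of a jump $u \sim v$, then $a$ and all the walls are
inside $A$.}

We may assume that $u$ is inside $S_j$ and $v$ is outside $S_j$ for some wall $b_j$.
Apply Lemma~\ref{l:cross} to $S_j$ and $A$. Case (b) is excluded by (\ref{e:far}), so $a$
and $b_j$ are inside $A$.

Suppose that another wall $b_l$ is outside $A$, and apply Lemma~\ref{l:cross} to $A$ and
$S_l$. Again (b) is excluded. So $u,v$ are inside $S_l$, which implies $l>j$, and
$X=S_l \sem A$ is a member of $\FF$ with $\de(X)=\{u,v,b_l\}$.
Since $X$ contains no end of $a$ or $b_j$, we have $\de(X \cap S_j)=\{u\}$ and
$\de(X \sem S_j)=\{v,b_l\}$. By (U1) we get $X \sem S_j \in \FF$. Thus $v \sim b_l$,
contradicting (\ref{e:far}).

\medskip \noindent
{\bf Claim 2.} {\em If $X \in \FF$ is disjoint from a witness of a jump, then there is a
region $Y$ with $X \cap Y \in \FF$, and $\de(X \cap Y)$ consists of the edges of $\de(X)$
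inside $Y$.}

By Claim~1, $X$ contains no end of $a$ or of a wall. By (U1), one of $X \cap S_2$ and
$X \sem S_2$ is in $\FF$. In the first case take $Y=Y_1$. In the second case repeat the
argument with $X \sem S_2$ and $S_4$, and so on. The description of $\de(X \cap Y)$ follows
from the observation above.

\medskip

Since $H[\Phi]$ is connected and meets all regions, jumps exist. For odd $i$, let $P_i$ be a
shortest path in $H[\Phi]$ from $b_i$ to a vertex $u_i$ that takes part in a jump. Fix such
a jump $u_i \sim v_i$ and a witness $A_i$ of it. No vertex of $P_i$ before $u_i$ takes part
in a jump. So all vertices of $P_i$ are inside $Y_i$, while $v_i$ is not.

For distinct odd $i,l$, draw an arc from $l$ to $i$ if $v_l$ is inside $Y_i$ or $v_l=d_i$.
Call $i,l$ {\bf compatible} if there is no arc between them in either direction.

\medskip \noindent
{\bf Claim 3.} {\em If $i,l$ are compatible then $u_i$ is inside $A_l$.}

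Consider the path in $H$ that starts at $a$ and continues along $P_i$. It avoids $u_l$ and
$v_l$, since neither is inside $Y_i$. By Claim~1, $a$ is inside $A_l$. If $u_i$ is outside
$A_l$, then the path has a vertex $e$ inside $A_l$ followed by a vertex $f$ outside $A_l$.
Let $B$ be a witness of $e \sim f$, and apply Lemma~\ref{l:cross} to $A_l$ and $B$.

In case (a), $B \sem A_l \in \FF$ and $\de(B \sem A_l)=\{u_l,v_l,f\}$. These three edges are
inside three different regions. Claim~2 then gives a member of $\FF$ that is covered by at
most one edge, which is impossible.

In case (b), each of $e,f$ has a neighbor in $\{u_l,v_l\}$. If $e \neq a$, then $e$ precedes
$u_i$ on $P_i$ and takes part in a jump, a contradiction. If $e=a$ then $f=b_i$, so
$d_i \in \{u_l,v_l\}$ by (\ref{e:far}). Compatibility gives $d_i=u_l$. But then
$b_i \sim d_i$ is a jump, so $u_i=b_i$, and $v_i=d_i$ is inside $Y_l$.
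This contradicts compatibility.

\medskip \noindent
{\bf Claim 4.} {\em If $i,l$ are compatible then $v_i \neq v_l$ and $v_i \sim v_l$.}

By Claim~3, $u_i$ is inside $A_l$ and $u_l$ is inside $A_i$. Hence
$$
\de(A_i \cup A_l) \subs \{v_i,v_l\}, \quad
\de(A_i \sem A_l) \subs \{u_l,v_i,v_l\}, \quad
\de(A_l \sem A_i) \subs \{u_i,v_i,v_l\} \ .
$$
By (U2), one of these three sets is in $\FF$. If it is the union, we are done.
Otherwise, by symmetry, $A_i \sem A_l \in \FF$. Claim~2 gives a member of $\FF$ whose
covering edges are among $u_l,v_i,v_l$ and are all inside one region.
There are at least two such edges, and among $u_l,v_i,v_l$ only $u_l$ is inside $Y_l$.
So this member is a witness of $v_i \sim v_l$.

\medskip

At most two arcs leave each index. So every nonempty set of indices contains an index that
is incompatible with at most four others in the set. Choosing greedily among the $11$ odd
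indices, we obtain three pairwise compatible ones. By Claim~4 their vertices $v_i$ form a
triangle in $H$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:indep}]
Keep the layers at even distance or the layers at odd distance, whichever have larger total
cost. No conflict joins two different kept layers. So it suffices to find, in each layer $L$,
an independent set of cost at least $c(L)/41$.

Start with the graph $H[L]$, and let $N(\cdot)$ denote neighborhoods in the current graph.
While this graph has an edge, choose a vertex $a$ that maximizes $c(N(a))$. Add $N(a)$ to the
solution, and delete $N(a) \cup N(N(a))$ from the graph. At the end, add all remaining
vertices. The solution is independent, since $H$ has no triangle.

To bound the cost deleted in one step, let $Z \subs N(a)$ be inclusion minimal subject to
$\bigcup_{b \in Z} N(b)=N(N(a))$. Each $b \in Z$ has a neighbor that is adjacent to no other
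vertex of $Z$, so we get a spider with $|Z|$ legs. By Lemma~\ref{l:spider}, $|Z| \leq 40$.
By the choice of $a$, the deleted vertices cost at most $41 \cdot c(N(a))$.
\end{proof}

This concludes the proof of Theorem~\ref{t:save}.

\section{Proof of Theorem~\ref{t:main}} \label{s:main}

By Lemma~\ref{l:known}(ii) we may contract every core. So we assume that $\{v\} \in \FF$ for
all $v \in V$, and that $G$ is simple. Then $\opt \geq n/2$.

If the ends of every edge of a cover are connected in an edge set $I$, then $I$ is also a
cover. In particular, a cover with $q$ connected components contains a cover with $n-q$
edges, namely any of its spanning forests. Put $\eps=10^{-6}$. We will prove the following.

\begin{lemma} \label{l:comp}
If $\opt \leq (1/2+\eps)n$, then a cover with at least $\eps n$ connected components can be
found in polynomial time.
\end{lemma}

This implies Theorem~\ref{t:main}. The algorithm constructs all the covers described below,
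including $E$ itself, and returns a spanning forest of the one with the most components.
If $\opt>(1/2+\eps)n$, then any forest has at most $n \leq (2-2\eps)\opt$ edges. Otherwise
the returned forest has at most $(1-\eps)n \leq (2-2\eps)\opt$ edges.

In the rest of this section we prove Lemma~\ref{l:comp}. Let $g$ be the number of components
of $G$. We may assume that $g<\eps n$.

Call an edge $uv \in E$ {\bf free}, and $\{u,v\}$ a {\bf free pair}, if $\{u,v\} \notin \FF$.
This can be tested, since $\{u,v\} \in \FF$ exactly when it is a core of $\FF^{\{uv\}}$.
Fix an optimal cover $J$. It is a forest without isolated nodes. Call a node {\bf paired} if
its component in $J$ is a single edge; such an edge is free. If $z$ nodes are not paired,
then $|J| \geq (n-z)/2+2z/3$. Hence
\begin{equation} \label{e:z}
z \leq 6 \eps n \ .
\end{equation}

Disjoint free pairs $X_1,\ldots,X_r$ are {\bf removable} if the following holds for
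$W=V \sem \bigcup_i X_i$. Every component of $G$ meets $W$ in a nonempty set that induces a
connected subgraph, and every $X_i$ has a neighbor in $W$.

\begin{lemma} \label{l:peel}
Given $r$ removable pairs, a cover with at least $r/2$ components can be found in
polynomial time.
\end{lemma}
\begin{proof}
Let $I_0$ consist of the edges of $G[W]$ and the $r$ edges of the pairs. Its components are
the $r$ pairs and $g$ others. Choose for every $X_i$ one edge from $X_i$ to $W$. Together with
$I_0$ these edges have the same components as $G$, so they cover $\FF^{I_0}$. Let $I$ be an
inclusion minimal subset of them that covers $\FF^{I_0}$, and let
$\LL=\{S_e:e \in I\} \subs \FF^{I_0}$ be as in Lemma~\ref{l:known}(iv).

For $S \in \LL$, let $O(S)$ be the set of nodes of $S$ that lie in no smaller member of
$\LL$. The sets $O(S)$ are disjoint unions of components of $I_0$. An edge $e \in I$ covers
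no member of $\LL$ other than $S_e$. Therefore $e$ has an end in $O(S_e)$, and if $S_e$ is a
child of $S$ in $\LL$, then its other end is in $O(S)$.

Suppose that $O(S)$ is a single pair $X_i$. At most one edge of $I$ touches $X_i$, so $S$ has
no child. Then $S=X_i$, contradicting $X_i \notin \FF$. So every $O(S)$ contains two pairs or
one of the $g$ other components, and $|I| \leq r/2+g$. Thus the cover $I_0 \cup I$ has at
least $r+g-|I| \geq r/2$ components.
\end{proof}

\subsection*{Finding long ladders}

Compute a maximum matching $M$ of free edges. By (\ref{e:z}), it misses at most $6\eps n$
nodes. Let $\Gamma$ be the simple graph obtained from $G$ by contracting the edges of $M$.
We call the contracted nodes of $\Gamma$ {\bf rungs}, and identify each rung with its free
pair.

Take a spanning tree of every component of $\Gamma$, and swap a tree edge for a non-tree edge
as long as this increases the number of leaves. Let $T$ be the resulting forest, and let $\la$
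be the number of its nodes of degree at most $1$. The rungs that are leaves of trees with at
least three nodes are removable, and there are at least $\la-6\eps n-2g$ of them.
By Lemma~\ref{l:peel} we may assume that there are fewer than $2\eps n$. So $\la<10\eps n$.

A node of $T$ is {\bf deep} if all nodes within distance $2$ of it in $T$ have degree $2$
in $T$.

\begin{lemma} \label{l:deep}
Every edge of $\Gamma$ at a deep node belongs to $T$.
\end{lemma}
\begin{proof}
Let $x$ be deep and let $xy$ be a non-tree edge. Let $x',x''$ be the two nodes that follow $x$
on the path from $x$ to $y$ in $T$. If $y$ is not a leaf, then swapping $xx'$ for $xy$ makes
$x'$ a leaf and destroys no leaf. If $y$ is a leaf, then $y \neq x''$, and swapping $x'x''$
for $xy$ makes $x',x''$ leaves and destroys only the leaf $y$. In both cases the number of
leaves grows, a contradiction.
\end{proof}

At most $2\la$ nodes of $T$ have degree other than $2$. The remaining nodes form at most
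$2\la$ paths, each with at most four nodes that are not deep. So fewer than $100\eps n$ nodes
are not deep, and there are at least $n/2-103\eps n$ deep rungs. A {\bf ladder} is a maximal
path of deep rungs in $T$. The number of ladders is at most $2\la+6\eps n \leq 26\eps n$.

Split every ladder into {\bf blocks} of $8$ consecutive rungs, leaving at most $7$ rungs
unused. The number of blocks is at least
$$
\frac{n/2-103\eps n-7 \cdot 26\eps n}{8} \geq \frac{n}{16}-36\eps n \ .
$$

Consider a block $R_1,\ldots,R_8$. {\bf Gap $i$} is the set of edges of $G$ between $R_i$ and
$R_{i+1}$. By Lemma~\ref{l:deep}, for $2 \leq i \leq 7$, every edge of $G$ that leaves $R_i$
is in gap $i-1$ or in gap $i$. A gap is {\bf double} if it contains two disjoint free edges.
Call the block {\bf thick} if for $i=2$ or for $i=6$ the following holds:
\begin{itemize}
\item gap $i$ is double;
\item both nodes of $R_i$ have neighbors in $R_{i-1}$, and both nodes of $R_{i+1}$ have
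neighbors in $R_{i+2}$.
\end{itemize}
In a thick block, take one of the two disjoint free edges of gap $i$. After its ends are
deleted, the other edge still connects $R_{i-1}$ to $R_{i+2}$. So these free pairs, one from
each thick block, are removable. By Lemma~\ref{l:peel} we may assume that fewer than
$2\eps n$ blocks are thick. The number $m$ of the other blocks, which we call {\bf thin}, then
satisfies
$$
m \geq n/16-38\eps n \geq n/17 \ .
$$

\subsection*{Cutting the ladders}

In every thin block we choose two {\bf cuts}. Each cut is the set of all edges of $G$ between
two disjoint node sets, which we call its {\bf sides}.

One of the gaps $1,2,3$ is not double, since otherwise the block would be thick with $i=2$.
This gap is the first cut, and its two rungs are the sides.

For $i \in \{6,7\}$, an {\bf orientation} of $R_i$ is an ordering $(s,t)$ of its nodes such
that $s$ has a free edge to $R_{i-1}$ and $t$ has a free edge to $R_{i+1}$. Suppose that both
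$R_6$ and $R_7$ have two orientations. Then each of their four nodes has a free edge in gap
$6$, so this gap is double, and the block is thick with $i=6$. Hence we can fix
$i \in \{6,7\}$ such that $R_i$ has at most one orientation. If it has an orientation $(s,t)$,
then the second cut has the sides $R_{i-1} \cup \{s\}$ and $\{t\} \cup R_{i+1}$. If it has
none, then the second cut is gap $6$, with sides $R_6$ and $R_7$.

Every cut is nonempty, and every side induces a connected subgraph of $G$. Sides of different
cuts are disjoint.

\begin{lemma} \label{l:two}
If all nodes of a thin block are paired, then one of its two cuts contains no edge of $J$.
\end{lemma}
\begin{proof}
Every node of the block has exactly one edge in $J$, and this edge is free. Let $j_k$ be the
number of edges of $J$ in gap $k$. For $2 \leq k \leq 7$, the sum $j_{k-1}+j_k$ is $0$ if the
edge of the rung $R_k$ is in $J$, and is $2$ otherwise. So $j_1,\ldots,j_7$ have the same
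parity.

If they are even, then $j_k=0$ for every gap $k$ that is not double. So $J$ avoids the first
cut.

If they are odd, then all of them equal $1$. One node $s$ of the rung $R_i$ chosen above has
its edge of $J$ going to $R_{i-1}$, and the other node $t$ has its edge going to $R_{i+1}$.
Thus $(s,t)$ is an orientation of $R_i$, and it is the only one. Every edge of the second cut
is incident to $s$ or $t$, while the edges of $J$ at $s$ and $t$ lie within the sides.
So $J$ avoids the second cut.
\end{proof}

Choose one representative edge from each cut, and let $D$ be the set of these $2m$ edges.
Let $E_0$ be the set of edges of $G$ that lie in no cut. Every side is connected in $E_0$.
So the ends of any edge of a cut are connected by $E_0$ together with the representative of
this cut. It follows that $E_0$, together with the representatives of the cuts that $J$
meets, is a cover of $\FF$.

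Now consider the instance with the semi-uncrossable family $\FF^{E_0}$, the edge set $D$, and
unit costs. By (\ref{e:z}), at most $6\eps n \leq 102\eps m$ thin blocks contain a node that
is not paired. By Lemma~\ref{l:two}, the optimum of this instance is at most
$$
m+102\eps m \leq 0.51 \cdot |D| \ .
$$
Theorem~\ref{t:save} with $\ga=0.09$ finds $D' \subs D$ such that $E_0 \cup (D \sem D')$
covers $\FF$ and
$$
|D'| \geq \frac{0.09}{150} \cdot 2m \geq \frac{0.0012}{17}\,n \geq 70\eps n \ .
$$

Suppose that a ladder contains $q \geq 1$ cuts with representatives in $D'$. Our cover has no
edge in any of them. So each of the $q-1$ stretches of the ladder between two consecutive such
cuts is a nonempty union of components of the cover. There are at most $26\eps n$ ladders, so
the cover has at least $70\eps n-26\eps n \geq \eps n$ components.

This concludes the proof of Lemma~\ref{l:comp}, and thus of Theorem~\ref{t:main}.

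\section{Concluding remarks} \label{s:concl}

We showed that ratio $2$ can be beaten for all spanning semi-uncrossable families with unit
costs, and for all semi-uncrossable families and costs when $c(E) \leq 2.001 \cdot \opt$.
The natural goal is a constant ratio below $2$ with no restriction on the instance.
We neither prove nor refute this, and in general the ratio $2$ of \cite{N} remains the best
that we know. Theorem~\ref{t:save} already holds in full generality. What is missing is a
weighted version of Section~\ref{s:main} that also handles nodes outside the cores.

Nutov \cite{N} asked whether the iterative rounding result of Jain \cite{J} extends to a
larger class of set functions. We note that its key property, that every extreme point has an
edge of value at least $1/2$, fails for semi-uncrossable families. Take a triangle on nodes
$1,2,3$ and pendant edges $11',22',33'$. Let $\FF$ consist of the nonempty subsets of
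$\{1,2,3\}$ and of the sets
$$
B_1=\{2,3,3'\}, \qquad B_2=\{1,3,1'\}, \qquad B_3=\{2,3'\} \ .
$$
Rules (U1) and (U2) hold for any pair that includes a subset of $\{1,2,3\}$. They also hold
for the other pairs, since $B_1 \cap B_2=\{3\}$, $B_1 \sem B_2=B_3$, and
$B_2 \cap B_3=\empt$. The value $1/3$ on all six edges is a fractional cover, in which
$\{1\},\{2\},\{3\},\{1,2,3\},B_1,B_2$ are tight. Comparing $B_1$ with $\{1\}$ and $B_2$ with
$\{2\}$ shows that these six equations force equal values on the pendant edges. They then
force the value $1/3$ on every edge, so this point is extreme.

\end{document}
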